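# Essential Tori in Dehn Surgery on Knots in Handlebodies

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A compact orientable 3-manifold is *simple* if it contains no essential sphere, disk, annulus or torus. Let $M$ be simple, with a torus boundary component $\partial_0M$. Write $M(\alpha)$ for the Dehn filling along a slope $\alpha$, and $K_\alpha$ for its core. Gordon and Wu [GW] completed the list of sharp bounds on the distance between two non-simple fillings. At distance one, however, these bounds say nothing about how far from simple the filled manifolds can be.

Motegi asked whether there is a universal bound on the number of disjoint, non-parallel incompressible tori created by surgery on a hyperbolic knot in $S^3$; see [ET], where examples with five tori are given. Bounds are known for tori meeting the core once [VS], and for nested tori meeting it twice [ARR]. We study the same question for knots in handlebodies. We obtain bounds independent of the genus, the knot, the slope and the number of punctures.

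Let $\tau(Y)$ be the largest number of disjoint, pairwise non-parallel incompressible tori in $Y$. Boundary parallel tori are allowed. A *knot manifold* is a compact, connected, orientable, irreducible 3-manifold bounded by one incompressible torus. The fundamental groups of all the fillings of $M$ have the common quotient
$$\pi(M)=\pi_1M/\langle\langle\pi_1\partial_0M\rangle\rangle=\pi_1M(\alpha)/\langle\langle K_\alpha\rangle\rangle .$$
Given disjoint, transversely oriented, properly embedded disks in $M(\beta)$, the curve $K_\beta$ *reads* a cyclic word in the free group on these disks.

**Theorem 0.1.** *Let $M$ be simple, let $M(\alpha)$ be a handlebody, and let $\beta\neq\alpha$.*

1. *If $K_\beta$ reads a nontrivial element in some system of disks in $M(\beta)$, then $\tau(M(\beta))\le 98$.*
2. *If $K_\alpha$ is not null-homologous in $M(\alpha)$, and $N\subset M(\beta)$ is a knot manifold with nonzero image in $H_1(\pi(M);\mathbb Q)$, then $\tau(N)\le 98$.*
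3. *If $N\subset M(\beta)$ is an anannular knot manifold whose fundamental group injects into $\pi(M)$, then $\tau(N)\le 98$.*

Part (1) applies whenever $K_\beta$ has nonzero algebraic intersection with a boundary reducing disk. Part (3) has no homological hypothesis, and its injectivity condition is automatic in all but at most one boundary summand of $M(\beta)$; see Corollary 5.1. Boundary reducing surgeries on knots in handlebodies of genus at least two have not been classified, and the knots involved can have arbitrarily large bridge number [BBL].

Part (1) is a special case of an inequality in which $M(\alpha)$ is arbitrary and $M$ need not be simple.

**Theorem 0.2.** *Suppose that $M(\beta)$ is irreducible and that $K_\beta$ reads a nontrivial element in some system of disks. Then for every slope $\alpha$,*
$$\tau(M(\beta))\le 98\,\bigl(\operatorname{rank}\pi_1M(\alpha)+\chi(M)\bigr).$$

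The number of JSJ pieces of a manifold is known to be bounded linearly by its own Heegaard genus [SS] or rank [We]. In Theorem 0.2 the rank is that of a different filling. The same method applies to ribbon concordance.

**Theorem 0.3.** *If $K_1\ge K_0$ in the ribbon concordance order and $K_0$ is nontrivial, then the exterior of $K_0$ has at most $49\,t(K_1)$ JSJ pieces, where $t$ is the tunnel number.*

We do not settle Motegi's original question: for a knot in $S^3$ the group $\pi(M)$ is trivial, and our argument does not apply. Nor do we know whether the hypotheses in (1)–(3) can be dropped. The constants are surely not sharp. All three theorems use the solution of Howie's conjecture in the recent preprint [OA], stated below as Theorem 1.2.

The proof runs as follows. In Section 2 we construct a quotient of a 3-manifold group in which each torus of a given family has order 49. In this quotient each torus contributes a definite amount to the second $L^2$-Betti number. In Section 3 we show that a nonsingularity condition lets this quotient survive when $K_\beta$ is killed. The other filling then bounds the Betti number. This follows Gordon's use [Go] of the Gerstenhaber–Rothaus theorem [GR], and the comparison of twisted cohomology across ribbon cobordisms in [DLVW]. Sections 4 and 5 treat the singular case. We climb a tower of infinite cyclic covers of the handlebody, as in [Ho1], performing surgery on just one lift of the knot at each stage. Gabai's sutured manifold theory shows that $N$ can be carried up the tower.

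## §1. Preliminaries

Submanifolds of codimension zero are taken in the interior. For a finite complex $X$ with a homomorphism $\pi_1X\to G$, let $b_i(X;G)$ be the $i$th $L^2$-Betti number of the associated $G$-covering. Subcomplexes and pairs are given the restricted covering.

We use the following standard facts [Lü, Chapters 1 and 6]. These numbers are the dimensions of homology modules, for a dimension function that is additive in exact sequences. They are homotopy invariant, satisfy Poincaré–Lefschetz duality, and have alternating sum $\chi$. If $X$ is connected, then $b_0(X;G)$ is the reciprocal of the order of the image of $\pi_1X$.

**Lemma 1.1.** *Let $W$ be a finite connected complex, homotopy equivalent to a 2-complex, obtained from a subcomplex $N$ by attaching cells of dimension at most 2. For any homomorphism $\pi_1W\to G$,*
$$b_2(N;G)\le\operatorname{rank}\pi_1W+\chi(W)-1 .$$

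*Proof.* The pair $(W,N)$ has no 3-cells, so $b_2(N;G)\le b_2(W;G)$. Put $d=\operatorname{rank}\pi_1W$. A wedge of $d$ circles maps to $W$ surjectively on $\pi_1$, so $b_1(W;G)-b_0(W;G)\le d-1$. Now use $b_2=\chi+b_1-b_0$. ∎

Let $\Gamma$ be a group and $\Phi$ a finitely generated free group. Words $w_1,\dots,w_m\in\Gamma*\Phi$ form a *nonsingular system* if their images in $H_1(\Phi;\mathbb Q)$ are linearly independent.

**Theorem 1.2** [OA, Theorem 1.1]. *For any group $\Gamma$ and any nonsingular system, the map $\Gamma\to(\Gamma*\Phi)/\langle\langle w_1,\dots,w_m\rangle\rangle$ is injective.*

For residually finite $\Gamma$ this follows from [GR], but we do not know that the groups of Section 2 are residually finite. The next lemma applies the covering argument of Nitsche and Thom [NT] to Theorem 1.2.

**Lemma 1.3.** *If $w\in\Gamma*\Phi$ has nontrivial image in $\Phi$, then $\Gamma$ injects into $(\Gamma*\Phi)/\langle\langle w\rangle\rangle$.*

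*Proof.* Write the image as $r^k$, where $r$ is not a proper power, and let $Q=\Phi/\langle\langle r\rangle\rangle$. Let $z$ be the 1-cycle traced by $r$ in the Cayley graph of $Q$. By Lyndon's identity theorem [Ly], the translates $qz$, $q\in Q$, are linearly independent.

Introduce a variable $y_{q,x}$ for each edge of this graph, where $q\in Q$ and $x$ is a basis element of $\Phi$. Let $w_q$ be the word obtained by reading $w$ from the vertex $q$, keeping its coefficients and replacing each letter of $\Phi$ by the oriented edge traversed. The exponent vector of $w_q$ is $k\,qz$, so every finite set of these words is nonsingular. A relation involves only finitely many of them. Hence Theorem 1.2 shows that $\Gamma$ embeds in the group $H$ obtained by adjoining all the $y_{q,x}$ and killing all the $w_q$.

Let $\Gamma*\Phi$ act on the set $H\times Q$ by
$$(h,q)\gamma=(h\gamma,q),\qquad (h,q)x=(hy_{q,x},qx).$$
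Then $w$ acts trivially and $\Gamma$ acts faithfully. ∎

## §2. Making the tori finite

If $R$ is a compact 3-manifold bounded by tori, let $\Gamma_R$ be the quotient of $\pi_1R$ by the seventh powers of all peripheral elements. A *Klein piece* is an orientable twisted $I$-bundle over the Klein bottle.

**Lemma 2.1.** *Let $R\neq T^2\times I$ be compact, connected, orientable and irreducible, with nonempty boundary consisting of incompressible tori. Suppose every incompressible torus in $R$ is boundary parallel. Then each boundary torus has image $(\mathbb Z/7)^2$ in $\Gamma_R$. The group $\Gamma_R$ has order 98 if $R$ is a Klein piece, and is infinite otherwise.*

*Proof.* By Thurston's hyperbolization theorem, $R$ is Seifert fibered or has a finite volume hyperbolic interior. For a Klein piece the peripheral subgroup has index two, and the assertion is clear.

In the other Seifert cases the base is planar, with three boundary circles and cone points in all. So $\pi_1R$ is generated by a central element $h$ and elements $y_1,y_2,y_3$ whose product is a power of $h$. A cone point gives a relation $y_i^{p_i}=h^{q_i}$, and a boundary circle gives a peripheral subgroup $\langle y_i,h\rangle$.

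Add the relation $y_i^7=1$ for each boundary circle. This gives the group of a Seifert orbifold with base $S^2(p,q,7)$, where $(p,q)\neq(2,2)$. The base is hyperbolic, so the group is a central extension of an infinite triangle group by $\langle h\rangle\cong\mathbb Z$. Killing $h^7$ gives $\Gamma_R$, and the assertions follow.

For hyperbolic $R$ we use the cone-off construction of [MS] and [FM]. By Shimizu's lemma there are disjoint cusp neighborhoods whose boundary tori have systole $0.99$. Let $T$ be such a torus, and let $(\widetilde T,g)$ be its flat cover corresponding to $7\pi_1T$. This has systole $6.93$. The lifted cusp metric is $dr^2+e^{2r}g$, $r\le0$.

Replace $e^r$ by a smooth, convex, increasing function $f$ on an interval $[r_0,0]$, with $f=e^r$ near $0$ and $f=0.95(r-r_0)$ near $r_0$. This defines a metric on the cone over $\widetilde T$. Away from the apex, the sectional curvatures lie between $-f''/f$ and $-(f'/f)^2$, so they are nonpositive. Near the apex we have the Euclidean cone over a flat torus of systole $0.95\cdot6.93>2\pi$. This torus is CAT(1), so its cone is CAT(0) [BH, II.4.16 and II.3.14].

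The deck group $(\mathbb Z/7)^2$ acts isometrically on the cone, freely off the apex. Replace each cusp by the quotient, keeping this group as the local group at the apex. We obtain a compact, nonpositively curved orbispace with fundamental group $\Gamma_R$. Such an orbispace is developable and has contractible universal cover [BH, III.$\mathcal G$.2.15]. Hence the local groups inject. If $\Gamma_R$ were finite, the universal cover would be a closed oriented 3-dimensional pseudomanifold, and so would have $H_3\neq0$. Thus $\Gamma_R$ is infinite. ∎

**Proposition 2.2.** *Let $N$ be compact, connected, orientable and irreducible, with nonempty incompressible boundary. There is a homomorphism $\pi_1N\to\Gamma$ such that, for every embedding of $\Gamma$ in a group $G$,*
$$\tau(N)\le 98\,b_2(N;G).$$
*If $N$ contains no Klein bottle, 98 can be replaced by 49.*

*Proof.* We may assume $k=\tau(N)>0$. Let $\mathcal T$ be a family of $k$ tori realizing it. Cap each component of $\partial N$ with a hyperbolic manifold having connected incompressible boundary. This gives a closed irreducible manifold $\widehat N$. The caps are $\pi_1$-injective and have nonsolvable groups. So the tori of $\mathcal T$ remain incompressible and non-parallel, and $\widehat N$ is neither a torus bundle nor a union of two Klein pieces.

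Extend $\mathcal T$ to a maximal family in $\widehat N$. Lemma 2.1 applies to every complementary piece $R$. Hence the groups $\Gamma_R$ form a graph of groups with edge groups $(\mathbb Z/7)^2$. Let $\Gamma$ be its fundamental group. It receives a homomorphism from $\pi_1\widehat N$ and contains each $\Gamma_R$.

Each torus of $\mathcal T$ has image of order 49 in $G$. By duality,
$$b_2(\mathcal T;G)=b_0(\mathcal T;G)=k/49 .$$

By excision, $b_3(N,\mathcal T;G)$ is a sum over the components $C$ of $N$ cut along $\mathcal T$. If $C$ meets $\partial N$, it collapses to a 2-complex relative to its boundary on $\mathcal T$, and contributes $0$. Otherwise it contributes $b_3(C,\partial C;G)=b_0(C;G)$. Such a $C$ is a union of pieces $R$. Its contribution is therefore $1/98$ if it is a Klein piece, and $0$ otherwise.

Let $\kappa$ be the number of these Klein pieces. No torus bounds two of them, so $\kappa\le k$. The exact sequence of $(N,\mathcal T)$ gives
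$$b_2(N;G)\ge\frac{k}{49}-\frac{\kappa}{98}.$$
Both assertions follow. ∎

## §3. The nonsingular case

*Proof of Theorem 0.2.* Put $Y=M(\beta)$. Enlarge the disk system until it cuts $Y$ into boundary irreducible manifolds $N_1,\dots,N_s$, balls being allowed. The word read by $K_\beta$ is still nontrivial, since deleting the new letters recovers the old word. As $Y$ is irreducible, any family of incompressible tori can be isotoped off the disks. Hence $\tau(Y)\le\sum\tau(N_i)$.

We have $\pi_1Y=\pi_1N_1*\dots*\pi_1N_s*\Phi$, where $\Phi$ is the fundamental group of the dual graph. Choose $\pi_1N_i\to\Gamma_i$ as in Proposition 2.2, and put $\Gamma=\Gamma_1*\dots*\Gamma_s$. The image $w\in\Gamma*\Phi$ of $K_\beta$ is nontrivial in $\Phi$. By Lemma 1.3, $\Gamma$ embeds in $G=(\Gamma*\Phi)/\langle\langle w\rangle\rangle$.

Let $W$ be $Y$ with a 2-cell attached along $K_\beta$. Its group $\pi(M)$ maps to $G$, and is a quotient of $\pi_1M(\alpha)$. Also $\chi(W)=\chi(M)+1$. Up to homotopy, $W$ is obtained from $\bigsqcup N_i$ by attaching 1-cells and a 2-cell. Proposition 2.2 and Lemma 1.1 give
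$$\tau(Y)\le 98\sum_i b_2(N_i;G)\le 98\bigl(\operatorname{rank}\pi_1M(\alpha)+\chi(M)\bigr).\qquad∎$$

**Proposition 3.1.** *Let $N$ be as in Proposition 2.2. Let $W$ be obtained from $N$ by attaching finitely many 1-cells and 2-cells, and suppose $H_2(W,N;\mathbb Q)=0$. Then*
$$\tau(N)\le 98\bigl(\operatorname{rank}\pi_1W+\chi(W)-1\bigr).$$
*If $N$ contains no Klein bottle, 98 can be replaced by 49.*

*Proof.* The cells present $\pi_1W$ as a quotient of $\pi_1N*\Phi$. The homological hypothesis says that the relators form a nonsingular system. Take $\Gamma$ from Proposition 2.2, and let $G$ be the quotient of $\Gamma*\Phi$ by the images of these relators. Then $\pi_1W$ maps to $G$, and $\Gamma$ embeds in $G$ by Theorem 1.2. Apply Proposition 2.2 and Lemma 1.1. ∎

*Proof of Theorem 0.3.* Let $E_i$ be the exterior of $K_i$, and $W$ the exterior of the concordance. By [Go, Lemma 3.1 and its proof], $W$ is obtained from $E_0\times I$ by adding 1-handles and 2-handles, $H_*(W,E_0)=0$, and $\pi_1E_1\to\pi_1W$ is onto. Thus $\chi(W)=0$ and $\operatorname{rank}\pi_1W\le t(K_1)+1$. There is no Klein bottle in $E_0$, so Proposition 3.1 gives $\tau(E_0)\le49\,t(K_1)$. The outer boundary tori of the JSJ pieces are pairwise non-parallel, so there are at most $\tau(E_0)$ pieces. ∎

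**Lemma 3.2.** *Let $K$ be a knot in a handlebody $V$, let $Y$ be obtained by surgery on $K$, and let $N\subset Y$ be a knot manifold. Put $\epsilon=1$ if $K$ is null-homologous in $V$, and $\epsilon=0$ otherwise. If the map*
$$H_1(N;\mathbb Q)\to H_1(\pi_1V/\langle\langle K\rangle\rangle;\mathbb Q)$$
*has rank at least $1+\epsilon$, then $\tau(N)\le98$.*

*Proof.* Let $g$ be the genus of $V$. Form $W$ by attaching a 2-cell to $Y$ along the core of the surgery. Then
$$\pi_1W=\pi_1V/\langle\langle K\rangle\rangle,\qquad \chi(W)=2-g,\qquad b_1(W)=g-1+\epsilon .$$
Hence $b_2(W)=\epsilon$.

The closure of $Y-N$ is a connected cobordism from $\partial N$ to $\partial Y$, so it needs only 1-handles and 2-handles. Thus, up to homotopy, $W$ is obtained from $N$ by attaching 1-cells and 2-cells. In particular $H_2(N;\mathbb Q)$ injects into $H_2(W;\mathbb Q)$, and
$$b_1(N)=1+b_2(N)\le1+\epsilon .$$
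The hypothesis forces equality. So $N\to W$ is injective on rational $H_1$ and bijective on rational $H_2$. Hence $H_2(W,N;\mathbb Q)=0$. Proposition 3.1 gives $\tau(N)\le98\,(g+2-g-1)=98$. ∎

## §4. Sutured decompositions

Throughout this section $M$, $\alpha$, $\beta$ and $N$ are as in Theorem 0.1(3). Put $V=M(\alpha)$ and $P=\partial_0M$. Since $\pi(M)$ contains $\mathbb Z^2$, the genus of $V$ is at least two.

Choose an essential curve $c\subset\partial V$ bounding a disk in $V$. Let $F$ be the complement in $\partial V$ of an open annular neighborhood of $c$. Let
$$X=M\cup_F\overline M$$
be the double of $M$ along $F$. Its boundary consists of $P$, its mirror image, and a torus $T_c$ coming from $c$. We fill $X$ only along $P$.

**Lemma 4.1.** *$X$ is irreducible and atoroidal, with incompressible boundary. The filling $X(\alpha)$ is reducible.*

*Proof.* The surface $F$ is incompressible on both sides, so $X$ is irreducible. It is not a solid torus, so its boundary is incompressible.

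Isotope an incompressible torus to meet $F$ minimally. If it misses $F$, it is boundary parallel because $M$ is simple. Otherwise $F$ cuts it into annuli, each parallel in its half to an annulus in $\partial V$. By minimality each of the latter annuli contains $c$. The torus can then be isotoped into a collar of $T_c$, so it is parallel to $T_c$.

In $X(\alpha)$ the torus $T_c$ compresses, and it is not the only boundary component. Hence $X(\alpha)$ is reducible. ∎

We use sutured manifolds as in [Ga1], [Ga2]. A sutured manifold $(Z,\gamma)$ is *taut* if $Z$ is irreducible and the surfaces $R_\pm(\gamma)$ are incompressible and norm minimizing in $H_2(Z,\gamma)$. Call a sequence of decompositions
$$(X,\partial X)=(X_0,\gamma_0)\overset{S_0}{\rightsquigarrow}(X_1,\gamma_1)\overset{S_1}{\rightsquigarrow}\cdots\rightsquigarrow(X_j,\gamma_j)$$
*admissible* if all its terms are taut, each $S_i$ misses $P$, and no nonempty union of components of $S_i$ is zero in $H_2(X_i,\partial X_i)$. We allow $S_i$ to be empty. We need two results of Gabai.

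**(G1)** Every class in $H^1(X_j;\mathbb Z)$ vanishing on $P$ is dual to a surface $S_j$ that extends the admissible sequence [Ga2, Lemma 0.7]. Null-homologous unions of components are discarded, using [Ga1, Lemma 3.5].

**(G2)** For a given admissible sequence, there is at most one slope $\delta$ on $P$ for which the filled manifolds $(X_i(\delta),\gamma_i)$ are not all taut [Ga2, proof of Theorem 1.8].

In (G2) one continues decomposing away from $P$. Since $X$ is atoroidal, the component containing $P$ ends as $P\times I$, with parallel essential sutures on its other side. Any slope other than that of the sutures gives a taut filling, and tautness passes back along the sequence.

By Lemma 4.1 the exceptional slope in (G2) is $\alpha$. Thus **every admissible sequence remains taut after $\beta$-filling**. In particular $S_i$ is incompressible in $X_i(\beta)$.

We always choose $S_i$ so that no circle of $S_i\cap F$ is null-homotopic in $X$. This can be arranged inductively. If $F\cap X_i$ is $\pi_1$-injective in $X$, such circles bound disks in both $S_i$ and $F\cap X_i$, and can be removed by an isotopy of $S_i$. Then $F\cap X_{i+1}$ is obtained by cutting along arcs and essential circles, so it too is $\pi_1$-injective.

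**Lemma 4.2.** *Let $N_i\subset X_i(\beta)\cap M(\beta)$ be isotopic to $N$ in $M(\beta)$. Suppose the class dual to $S_i$ vanishes on $N_i$. Then $N_i$ can be isotoped off $S_i$ within $X_i(\beta)\cap M(\beta)$.*

*Proof.* Put $S=S_i$ and $T=\partial N_i$, and minimize $|S\cap T|$ over the allowed isotopies. Folding $X$ onto $M$ induces a homomorphism $\pi_1X(\beta)\to\pi(M)$ that is injective on $\pi_1N_i$. So $T$ is incompressible in $X_i(\beta)$.

Suppose some circle of $S\cap T$ is inessential. Take one that is innermost on $S$, bounding disks $D\subset S$ and $D'\subset T$. By the choice of $S$, the disk $D$ misses $F$. The sphere $D\cup D'$ bounds a ball in $X_i(\beta)$. Every component of $F$ meets $\partial X$, so the ball also misses $F$, and lies in $M(\beta)$. Pushing $T$ across it reduces $|S\cap T|$. Hence all circles of $S\cap T$ are essential.

Suppose $E=S\cap N_i$ is nonempty. Its dual class in $N_i$ is zero. So there is an integer valued function on the components of $N_i-E$ that increases by one on crossing $E$ positively. Let $C$ be the closure of a component where this function is greatest. Write
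$$\partial C=E^+\cup A,\qquad E^+\subset E,\quad A\subset T .$$
The surface $E^+$ is nonempty, and all its normals point into $C$. In $X_{i+1}(\beta)$ it therefore lies in just one of the surfaces $R_\pm(\gamma_{i+1})$, which we call $R$.

The surface $(R-E^+)\cup A$ is homologous to $R$, and $\chi(A)=0$. The gluing circles are essential, so this replacement creates no disks or spheres. It changes the norm by $\chi(E^+)$. Every component of $E^+$ has $\chi\le0$, and $R$ is norm minimizing. So $E^+$ consists of annuli and tori.

A torus component would be a torus in $M$ whose group injects into $\pi(M)$. This is impossible, since every incompressible torus in $M$ is parallel to $P$. So $E^+$ contains an incompressible annulus. It is boundary parallel in $N_i$, because $N_i$ is anannular. Pushing $T$ into $N_i$ across the region of parallelism reduces $|S\cap T|$, a contradiction. ∎

## §5. The singular case

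*Proof of Theorem 0.1.* Since $M$ is simple and $M(\alpha)$ is boundary reducible, $M(\beta)$ is irreducible [Sch]. For a handlebody, $\operatorname{rank}\pi_1+\chi=1$. So (1) follows from Theorem 0.2. Part (2) is Lemma 3.2 with $\epsilon=0$.

For (3) we keep the notation of Section 4, and put $K=K_\alpha$. We construct coverings $V_j\to V$, each with a chosen closed lift $K_j$ of $K$. Let $Y_j$ be the result of $\beta$-surgery on $K_j$ alone, and put
$$G_j=\pi_1V_j/\langle\langle K_j\rangle\rangle .$$
Along with these we construct:

(a) an admissible sequence ending in $(X_j,\gamma_j)$;

(b) a lift $f_j:X_j\to V_j$ of the folding map $X_j\to M\subset V$, taking $P$ to the boundary of a tubular neighborhood of $K_j$;

(c) a submanifold $N_j\subset X_j(\beta)\cap M(\beta)$ isotopic to $N$ in $M(\beta)$.

For $j=0$ take $V$, $K$, $X$, the folding map, and $N$.

At any stage $f_j$ extends to a map $X_j(\beta)\to Y_j$. On $X_j\cap M$ it is a section of the covering, so it embeds $N_j$ in $Y_j$. The composition
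$$\pi_1N_j\to G_j\to\pi(M)$$
is the given injection, up to conjugacy. To see this, collapse the surgery solid tori to points.

Choose a rose as a spine of $V$. The group $\pi(M)$ is not free, so $K$ is represented by a cyclically reduced edge loop of length $\ell\ge1$. Let $\Sigma_j$ be the finite graph traced by the corresponding lift of this loop to $V_j$. It has at most $\ell$ vertices. Since $\pi_1\Sigma_j$ is a free factor of $\pi_1V_j$,
$$G_j=H_j*(\text{a free group}),\qquad H_j=\pi_1\Sigma_j/\langle\langle K_j\rangle\rangle .$$

Suppose there is an epimorphism $\phi:G_j\to\mathbb Z$ that vanishes on $\pi_1N_j$ but not on $H_j$. Let $V_{j+1}\to V_j$ be the associated infinite cyclic cover. Use (G1) to decompose $X_j$ along a surface $S_j$ dual to $f_j^*\phi$. This class vanishes on $X_{j+1}$, so $f_j$ lifts to a map $f_{j+1}:X_{j+1}\to V_{j+1}$. The image of $P$ determines $K_{j+1}$, and Lemma 4.2 provides $N_{j+1}$.

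The map $\Sigma_{j+1}\to\Sigma_j$ is onto and locally injective. If it were bijective on vertices it would be an isomorphism, and $\phi$ would vanish on $H_j$. So $\Sigma_{j+1}$ has more vertices than $\Sigma_j$. The construction must therefore stop, at a stage $j$ where no such $\phi$ exists.

Choose a compact handlebody $V'\subset V_j$, a thickening of a finite connected subgraph of the spine, that contains $\Sigma_j$, the tubular neighborhood of $K_j$, and $f_j(N_j\cap M)$. Then $\beta$-surgery on $K_j$ in $V'$ gives a manifold containing $N_j$. Moreover $\pi_1N_j$ injects into
$$\pi_1V'/\langle\langle K_j\rangle\rangle=H_j*(\text{a free group}).$$
The group of a knot manifold is freely indecomposable and not cyclic. By the Kurosh subgroup theorem it is conjugate into $H_j$. In particular $\pi_1\Sigma_j$ has rank $r\ge2$.

Every homomorphism $H_j\to\mathbb Z$ extends to $G_j$. Since the construction has stopped, no nonzero one vanishes on $\pi_1N_j$. Thus $H_1(N_j;\mathbb Q)$ maps onto $H_1(H_j;\mathbb Q)$. With $\epsilon$ defined as in Lemma 3.2 for $K_j\subset V'$, this space has dimension
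$$r-1+\epsilon\ge1+\epsilon .$$
Lemma 3.2 now gives $\tau(N)=\tau(N_j)\le98$. ∎

For boundary reducing fillings, the injectivity hypothesis in (3) is supplied by the Freiheitssatz.

**Corollary 5.1.** *Let $M$ be simple, with $M(\alpha)$ a handlebody and $M(\beta)$ boundary reducible, $\beta\ne\alpha$. Cut $M(\beta)$ along disks into boundary irreducible pieces $Z_1,\dots,Z_s$. For all but at most one $i$, every $\pi_1$-injective anannular knot manifold $N\subset Z_i$ satisfies $\tau(N)\le98$. An exception can occur only if $K_\beta$ is homotopic into $Z_i$.*

*Proof.* The manifold $M(\beta)$ is irreducible and has positive first Betti number, so its group is locally indicable [Ho2, Theorem 6.1]. Write this group as $\pi_1Z_i*B$. The Freiheitssatz of [Br] and [Ho1] says that a factor of a free product of two locally indicable groups embeds in the quotient by any one element not conjugate into that factor. So $\pi_1Z_i$ injects into $\pi(M)$ unless $K_\beta$ is homotopic into $Z_i$. If $K_\beta$ is null-homotopic, all the $\pi_1Z_i$ inject. Otherwise it is homotopic into at most one piece. Apply Theorem 0.1(3). ∎
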